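\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]

\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\Bir}{\operatorname{Bir}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\numberwithin{equation}{section}

\begin{document}

\title[Abelian varieties dominating moduli of sheaves]
{Abelian varieties dominating moduli spaces of sheaves on abelian surfaces}
\author{Claude}
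\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $X$ be a complex abelian surface with $\NS(X)=\Z H$, where $H$ is ample and $(H^2)=2d$. We write $(r,c,s)$ for the Mukai vector $(r,cH,s)$. These vectors form a lattice $\Lambda$ of signature $(2,1)$ with the pairing
\begin{equation}
\la (r,c,s),(r',c',s')\ra=2dcc'-rs'-r's .
\end{equation}
Let $v=(r,c,s)$ be a primitive vector with $\la v^2\ra=2n>0$ which is positive, that is, $r>0$, or $r=0$ and $c>0$. The moduli space $M_H(v)$ of stable sheaves with Mukai vector $v$ is a smooth projective variety of dimension $2n+2$. For $n\geq 3$, a fiber $K_H(v)$ of its Albanese map is an irreducible symplectic manifold of generalized Kummer type, of dimension $2n-2$ and Picard number $2$ \cite{Y1}.

\begin{defn}
A vector $(r,c,s)\in\Lambda$ is \emph{even} if $r$ and $s$ are even, or equivalently, if it pairs evenly with all of $\Lambda$. Otherwise it is \emph{odd}.
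\end{defn}

Rational points on a variety over a number field are \emph{potentially dense} if they are Zariski dense over some finite extension. This is conjectured for all smooth projective varieties with trivial canonical bundle.

\begin{thm}\label{thm:main}
Let $v=(r,c,s)$ be positive and primitive with $\la v^2\ra=2n>0$. Assume one of the following:
\begin{enumerate}
\item[(a)] $H$ is a principal polarization, and $v$ is arbitrary;
\item[(b)] $d$ is square-free and $\la v^2\ra\geq 2\cdot 10^9\, r^2 (H^2)$.
\end{enumerate}
Then the following hold, where the claims on $K_H(v)$ are for $n\geq3$.
\begin{enumerate}
\item[(1)] Suppose that $v$ is odd, or that $\la u,v\ra\in\{0,2\}$ for an isotropic vector $0\neq u\in\Lambda$. Then there are dominant rational maps
\[
X^{n+1}\dashrightarrow M_H(v),\qquad X^{n-1}\dashrightarrow K_H(v).
\]
\item[(2)] Suppose that $X$ is defined over a number field. Then, with no further condition on $v$, rational points are potentially dense on $M_H(v)$ and on $K_H(v)$.
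\end{enumerate}
\end{thm}

Thus potential density holds for all these moduli spaces on a principally polarized abelian surface of Picard number one.

Yoshioka \cite{Y2} proved that Fourier--Mukai transforms preserve the birational class of $M_H(v)$. If $\la u,v\ra=1$ for an isotropic $u$, then $M_H(v)$ is birational to $\widehat Y\times\Hilb^n_Y$ for an abelian surface $Y$, and its general member is presented by semi-homogeneous sheaves, as Mukai had conjectured \cite{YY}. In that case Theorem \ref{thm:main} is clear. For $n\geq3$ no other $M_H(v)$ has such a birational model \cite[Prop.~3.39]{Y3}. The maps in (1) extend the description by semi-homogeneous sheaves beyond this case: they build the general stable sheaf from $n+1$ such sheaves which move independently. For example, let $d=1$ and $v=(2,1,-2)$. The eightfold $K_H(v)$ is birational neither to a generalized Kummer variety nor to a Lagrangian fibration, but it is dominated by $X^4$.

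For earlier results on potential density for symplectic varieties, see \cite{BT}, \cite{HT} and \cite{AV}. Recent results on Lagrangian fibrations, on fourfolds and on generalized Kummer varieties are in \cite{G}, \cite{P4} and \cite{PH}.

Our maps come from extensions of stable objects whose Mukai vectors have pairing one. The prototype is Voisin's map for a cubic fourfold \cite{V}, whose description by extensions is studied in \cite{C}. Induction by extension maps is also used in \cite{LLPZ} for Fano threefolds. To prove that the extensions are stable, we follow the idea of \cite{Y2} of bounding the filtration of a general object, with the rank of a $2$-form in place of the dimension of the Albanese variety. An even vector is never a sum of two vectors with pairing one. For even vectors we use two constructions with multiple points, and otherwise we move a divisor by a birational automorphism, in the spirit of \cite{BT} and \cite{AV}.

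We do not know whether (1) holds for the remaining even vectors, or whether the theorem holds without (a) and (b). The constant in (b) is not optimized.

\section{Preliminaries}

From now on $d$ is square-free. For $w\in\Lambda$ we set $n(w):=\la w^2\ra/2$. Since $X$ has Picard number one, it is simple. Hence every abelian subvariety of a power of $X$ is isogenous to a power of $X$.

\subsection{Moduli of stable objects}
Stability conditions are taken in the component constructed by Bridgeland \cite[sect.~15]{Br}. For a given stability condition, every object has a finite filtration with stable factors. A stable object $F$ satisfies $\dim\Ext^1(F,F)=\la v(F)^2\ra+2$. We need the following known results.

\begin{prop}\label{prop:known}
Let $v$ be primitive with $n=n(v)>0$.
\begin{enumerate}
\item \textup{(\cite[sect.~9, 15]{Br})} For each positive definite plane $P\subset\Lambda_{\mathbb R}$, there is a stability condition whose central charge has kernel $P^\perp$. There is a locally finite set of walls for $v$, and stability is constant on each chamber. Objects which are stable on a chamber are semi-stable on its closure. Objects which are stable at a point of the closure are stable on the chamber.
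\item \textup{(\cite{MYY1}, \cite{MYY2}, \cite{Y2})} For $\sigma$ in a chamber, the moduli space $M_\sigma(v)$ of $\sigma$-stable objects is smooth, irreducible and projective of dimension $2n+2$, with trivial canonical bundle. It is fine if $\la v,\Lambda\ra=\Z$. Its birational class does not depend on $\sigma$ and is preserved by Fourier--Mukai transforms. If $v$ is positive, then $M_H(v)$ is one of these spaces.
\item \textup{(\cite{Y1}, \cite[sect.~3]{Y3})} Let $v$ be positive and $n\geq3$. The action of $X\times\widehat X$ on $M_H(v)$ is transitive on the set of fibers of the Albanese map $M_H(v)\to X\times\widehat X$, and $\NS(K_H(v))$ is isometric to $v^\perp\subset\Lambda$. If no isotropic $u\neq0$ satisfies $\la u,v\ra\in\{0,1,2\}$, then the movable cone and the positive cone of $K_H(v)$ have the same closure.
\end{enumerate}
\end{prop}

We write $M(v)$ for any of the spaces $M_\sigma(v)$. They are isomorphic in codimension one, since their canonical bundles are trivial. The shift identifies $M(-v)$ with $M(v)$.

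\begin{defn}
A primitive vector $v$ with $n(v)>0$ is \emph{dominated} if there is a dominant rational map $X^{n(v)+1}\dashrightarrow M(v)$.
\end{defn}

\begin{lem}\label{lem:FM}
Let $u$ be a primitive isotropic vector. There is an abelian surface $Y$ isogenous to $X$, with the same invariant $d$, and an equivalence ${\bf D}(X)\to{\bf D}(Y)$ which takes each $v\in\Lambda$ to a vector of rank $\pm\la u,v\ra$.
\end{lem}

\begin{proof}
Write $u=(r,c,s)$, so that $rs=dc^2$. If a prime divides $r$ and $s$, then it does not divide $c$, so its square divides $d$. Hence $\gcd(r,s)=1$. Therefore the moduli space $Y$ of stable semi-homogeneous sheaves with Mukai vector $\pm u$ is fine. It is an abelian surface isogenous to $X$, and the universal family gives an equivalence which takes $u$ to $\pm(0,0,1)$ (see \cite{YY}). This equivalence is an isometry of Mukai lattices, and the claim follows.
\end{proof}

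Being dominated is preserved by such an equivalence. A vector of rank one is dominated, since its moduli space is $\widehat X\times\Hilb^n_X$. Hence $v$ is dominated whenever $\la u,v\ra=\pm1$ for an isotropic $u$.

\subsection{The $2$-form of a family}
Let $T$ be a smooth variety and $\cE\in{\bf D}(T\times X)$. Fix an isomorphism $H^2(\cO_X)\cong\mathbb C$. The component of $\ch_2(\cE)\in H^2(\Omega^2_{T\times X})$ in $H^0(\Omega_T^2)\otimes H^2(\cO_X)$ is a $2$-form $\tau_\cE$ on $T$. It is additive in exact triangles and compatible with base change. Since $\ch_2$ is half the trace of the square of the Atiyah class, we have, up to a universal non-zero constant,
\begin{equation}\label{eq:form}
\tau_\cE(\xi,\eta)=\operatorname{tr}(\kappa(\xi)\circ\kappa(\eta)),
\end{equation}
where $\kappa:T_tT\to\Ext^1(\cE_t,\cE_t)$ is the Kodaira--Spencer map (cf.\ \cite{Mu}, \cite[Ch.~10]{HL}).

By Serre duality, $\tau_\cE$ is non-degenerate if $\kappa$ is bijective. This applies to the universal family on a fine moduli space, and in particular to the families of points and of line bundles. Conversely, let $\cE$ be a family of objects of $M(v)$ with $\rk\tau_\cE=\dim M(v)$. Then $\kappa$ is generically surjective, so $T\to M(v)$ is dominant. Here $\rk\tau_\cE$ means the rank at a general point.

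\begin{lem}\label{lem:rank}
Let $t\in T$ be very general. If $\cE_t$ has a filtration with stable factors of Mukai vectors $w_1,\dots,w_k$, then
\[
\rk\tau_\cE\leq\sum_j(\la w_j^2\ra+2).
\]
\end{lem}

\begin{proof}
The data $X,T,\cE$ are defined over a countable algebraically closed field $k_0\subset\mathbb C$. Let $t$ be generic over $k_0$. The filtration of $\cE_t$ is defined over a finitely generated extension of $k_0(T)$. Hence it spreads out over a smooth variety $T'$ dominating $T$, with factors $\mathcal F_j$. The pull-back of $\tau_\cE$ has the same rank as $\tau_\cE$ and equals $\sum_j\tau_{\mathcal F_j}$. By \eqref{eq:form}, $\rk\tau_{\mathcal F_j}\leq\la w_j^2\ra+2$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\subsection{Extensions of general stable objects}

\begin{thm}\label{thm:ext}
Let $v=a+b$ be primitive and set $m:=\la a,b\ra$. Assume that $\la a^2\ra>0$ and $\la a^2\ra\la b^2\ra>m^2$.
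\begin{enumerate}
\item If $m=1$, there is a dominant rational map $M(a)\times M(b)\dashrightarrow M(v)$. In particular, $v$ is dominated if $a$ and $b$ are.
\item Suppose that $m=2$, that $v$ is even and $a$ is odd, and that no isotropic $u$ satisfies $\la u,v\ra=2$. Then for some $e$ there is a rational map
$M(a)\times M(b)\times\PP^e\dashrightarrow M(v)$
whose image has codimension at most one.
\end{enumerate}
\end{thm}

The plane $P$ spanned by $a$ and $b$ is positive definite, and $P^\perp$ is negative definite. For $w\in\Lambda$, let $w_P$ be the orthogonal projection to $P$, and set
\[
\gamma(w):=\la w,v-w\ra .
\]
Then $\gamma(a)=\gamma(b)=m$. We first prove a numerical statement.

\begin{lem}\label{lem:lattice}
Under the assumptions of (1) or (2), let $w\in\Lambda\setminus\{a,b\}$. Suppose that $w_P=\alpha a+\beta b$ with $0\leq\alpha,\beta\leq1$ and $w_P\neq0,v$. Then $\gamma(w)>m$.
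\end{lem}

\begin{proof}
Replacing $w$ by $v-w$, we may assume that $\alpha+\beta\leq1$. The numbers
\[
x:=\la w,a\ra=\alpha\la a^2\ra+m\beta,\qquad
x':=\la w,b\ra=m\alpha+\beta\la b^2\ra
\]
are positive integers. We have
\begin{equation}\label{eq:gamma}
\gamma(w)\geq\la w_P,v-w_P\ra=(1-\alpha)x+(1-\beta)x',
\end{equation}
with equality only if $w=w_P$.

Assume that $x,x'\geq m$. Then $\gamma(w)\geq m(2-\alpha-\beta)\geq m$. If $\gamma(w)=m$, then $w=w_P$, $\alpha+\beta=1$ and $(1-\alpha)(x-m)=(1-\beta)(x'-m)=0$. The last equations read
\[
\alpha\beta(\la a^2\ra-m)=\alpha\beta(\la b^2\ra-m)=0 .
\]
Hence $\alpha\beta=0$ and $w\in\{a,b\}$, which is excluded.

It remains to treat $m=2$ and, by symmetry, $x=1$. Since $\la a^2\ra\geq2$, we get $\alpha+\beta\leq1/2$. Since $x+x'=\la w,v\ra$ is even, $x'$ is odd. If $x'\geq3$, then \eqref{eq:gamma} gives $\gamma(w)\geq4-\alpha-3\beta>2$. If $x'=1$, then $\la w,v\ra=2$, and $\gamma(w)=2-\la w^2\ra$ is positive by \eqref{eq:gamma}. By assumption $\la w^2\ra\neq0$, so $\gamma(w)\geq4$.
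\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ext}]
In case (2) the vector $b$ is also odd. So in both cases $\la a,\Lambda\ra=\la b,\Lambda\ra=\Z$, and $M(a)$, $M(b)$ are fine.

Let $\sigma_0$ be a stability condition whose central charge has kernel $P^\perp$. For each of $a,b,v$ we take the moduli space for a chamber whose closure contains $\sigma_0$. The objects $A\in M(a)$ and $B\in M(b)$ are $\sigma_0$-semi-stable, of phases $\phi_a$ and $\phi_b$. Their central charges are linearly independent over $\mathbb R$. After exchanging $a$ and $b$ if necessary and applying an even shift, we have
\[
\phi_a<\phi_b<\phi_a+1 .
\]
By Serre duality, $\Ext^i(B,A)=0$ for $i\neq1,2$, and
$\dim\Ext^1(B,A)=m+\dim\Hom(A,B)$.
Let $h$ be the generic value of $\dim\Hom(A,B)$, and set $e:=m+h-1$. On a dense open subset $T$ of $M(a)\times M(b)\times\PP^e$ we obtain a family $\cE$ of non-split extensions
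\begin{equation}\label{eq:ext}
A\to E\to B\to A[1],
\end{equation}
where $\PP^e$ is identified with $\PP\Ext^1(B,A)$. By additivity, $\tau_\cE$ is the pull-back of a non-degenerate form on $M(a)\times M(b)$. Hence
\begin{equation}\label{eq:rank}
\rk\tau_\cE=\la a^2\ra+\la b^2\ra+4=\la v^2\ra+4-2m .
\end{equation}

We claim that a very general $E$ is $\sigma_0$-stable. Otherwise let $w_1,\dots,w_k$, $k\geq2$, be the Mukai vectors of its stable factors. Their phases lie in $[\phi_a,\phi_b]$. Hence $(w_j)_P=\alpha_ja+\beta_jb\neq0$ with $\alpha_j,\beta_j\geq0$ and $\sum\alpha_j=\sum\beta_j=1$. So Lemma \ref{lem:lattice} applies to every $w_j\notin\{a,b\}$. Since $\sum\la w_j^2\ra=\la v^2\ra-\sum\gamma(w_j)$, Lemma \ref{lem:rank} and \eqref{eq:rank} give
\[
\sum_j(\gamma(w_j)-2)\leq2m-4 .
\]
For $m=1$ this forces at least two of the $w_j$ to lie in $\{a,b\}$. For $m=2$ it forces all of them to do so. As $\sum\alpha_j=\sum\beta_j=1$, in both cases $k=2$ and $\{w_1,w_2\}=\{a,b\}$.

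Thus the Harder--Narasimhan filtration of $E$ begins with a stable object $B'$ of Mukai vector $b$ and phase $\phi_b$. Since $\Hom(B',A)=0$, the composite $B'\to E\to B$ is non-zero. It is an isomorphism, because $B$ is semi-stable with the same phase and Mukai vector. So \eqref{eq:ext} splits. This contradiction proves the claim.

We therefore have a rational map $f:T\dashrightarrow M(v)$. If $m=1$, restrict $f$ to $M(a)\times M(b)\times\{p\}$ for a general $p\in\PP^e$. The $2$-form still has rank $\la v^2\ra+2$, so the restriction is dominant. Since $n(v)+1=(n(a)+1)+(n(b)+1)$, we get (1).

Let $m=2$. The kernel of $df$ lies in the kernel of $\tau_\cE$. Hence each component of a general fiber $f^{-1}(E)$ lies in a single $\{(A,B)\}\times\PP^e$. As $B$ is simple, the morphism $A\to E$ determines the class of \eqref{eq:ext} up to a scalar. So the fiber has dimension at most $\dim\Hom(A,E)-1\leq h$. The image of $f$ thus has dimension at least $\la v^2\ra+e-h=\la v^2\ra+1$.
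\end{proof}

\subsection{The cases of rank zero and rank two}
The two constructions in this subsection do not depend on the parity of $v$.

\begin{prop}\label{prop:zero}
Every primitive vector $v=(0,c,s)$ with $c\neq0$ is dominated.
\end{prop}

\begin{proof}
We may assume that $c>0$. We have $n=dc^2$. If $n=1$, then $M(v)\cong X\times\widehat X$ by \cite{Y1}. Let $n\geq2$. Tensoring by $H$ if necessary, we may assume that $s+n\neq0$. Choose non-zero integers $\mu_1,\dots,\mu_{n-1}$ with sum $s+n$.

Let $N$ be a line bundle of class $cH$. Then $\dim|N|=n-1$, and a general $C\in|N|$ is integral. General points $z_1,\dots,z_{n-1}$ of $C$ are smooth points and lie on no other member of $|N|$. Hence the variety of such data $(C,z_1,\dots,z_{n-1})$ is birational to $X^{n-1}$. For $L\in\widehat X$, the sheaf
\[
E:=L\otimes\cO_C\Big(\sum_i\mu_iz_i\Big)
\]
is stable with Mukai vector $v$. It is built by exact triangles from $L$, $L\otimes N^{-1}$ and the $\cO_{z_i}$, with multiplicities $1$, $-1$ and $\mu_i$. This also holds in the family over a dense open set of parameters $(L,L\otimes N^{-1},z_1,\dots,z_{n-1})$. These parameters run through a product of $n+1$ surfaces isomorphic to $\widehat X$ or $X$. The $2$-form is a sum of non-degenerate forms on the factors, so it has rank $2n+2$. Hence the family dominates $M(v)$.
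\end{proof}

\begin{prop}\label{prop:two}
Let $v=(2,c,s)$ be primitive and $n=n(v)$. Suppose that $n\geq10d$, or that $(d,n)=(1,5)$. Then $v$ is dominated.
\end{prop}

\begin{proof}
There is an integer $\delta>0$ with $\delta\equiv c\bmod2$ and
\begin{equation}\label{eq:delta}
n-2\leq\chi:=d\delta^2\leq3n-4 .
\end{equation}
Indeed, for $n\geq10d$ we have $\sqrt{3n-4}-\sqrt{n-2}\geq(\sqrt3-1)\sqrt{8d}>2\sqrt d$. For $(d,n)=(1,5)$, $c$ is odd and we take $\delta=3$. Since $\chi\equiv n\bmod 2$, by \eqref{eq:delta} there are integers $k_1,k_2\geq0$ with
\[
k_1+k_2=n-1,\qquad k_1+3k_2=\chi+1 .
\]

Take line bundles $L_1,L_2$ of classes $\frac{c-\delta}2H$ and $\frac{c+\delta}2H$. Set $N:=L_2\otimes L_1^{-1}$, so that $h^0(N)=\chi$. Take general points $z_1,\dots,z_{n-1}$ of $X$. Let $Z$ consist of the first $k_1$ points with their reduced structure, and of the double points defined by $\mathfrak m_{z_i}^2$ at the other $k_2$. Since $Z$ has length $\chi+1$, there is a non-zero linear form $\lambda$ on $H^0(N|_Z)$ which vanishes on the image of $H^0(N)$.

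Delete a reduced point of $Z$, or replace a double point by a reduced point. The resulting scheme has length at most $\chi$, so it imposes independent conditions on $H^0(N)$ by Lemma \ref{lem:double} in the Appendix. Hence $\lambda$ does not factor through it. This means that $\lambda$ is non-zero at each reduced point, and non-zero on $\mathfrak m_{z_i}/\mathfrak m_{z_i}^2$ at each double point.

At a double point, the kernel of $\lambda$ on $\mathfrak m_{z_i}/\mathfrak m_{z_i}^2$ defines a subscheme of length two. Let $W\subset Z$ be the union of these subschemes and the reduced points. Then $\lambda$ factors through $W$, but through no proper subscheme of $W$. By the Serre construction (see the proof of \cite[Thm.~5.1.1]{HL}), the class
$\lambda\in H^1(I_W\otimes N)^\vee=\Ext^1(I_W\otimes L_2,L_1)$
defines an exact sequence
\[
0\to L_1\to E\to I_W\otimes L_2\to0
\]
with $E$ locally free. We have $c_1(E)=cH$ and $n(v(E))=2(k_1+2k_2)-\chi=n$. Hence $v(E)=v$.

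We show that $E$ is $\mu$-stable. A line bundle in $E$ of slope at least $\mu(E)$ cannot map to $L_1$. So it gives a curve of class $lH$ containing $W$, with $0<l\leq\delta/2$. Such curves form a family of dimension
\[
dl^2+1\leq\chi/4+1\leq3n/4<n-1 .
\]
Therefore none of them passes through the $n-1$ general points $z_i$.

Over a dense open set of parameters $(L_1,L_2,z_1,\dots,z_{n-1})$ we can choose $\lambda$ algebraically. The resulting family is built by exact triangles from $L_1$, $L_2$ and the $\cO_{z_i}$, with multiplicities $1$, $1$, and $-1$ or $-2$. As before, its $2$-form has rank $2n+2$, and the family dominates $M(v)$.
\end{proof}

\subsection{Splitting a Mukai vector}\label{subsect:split}
Let $v=(r,c,s)$ with $r\geq3$, let $n=n(v)$, and let $m\in\{1,2\}$. We look for a vector
\begin{equation}\label{eq:w}
w=(\rho,c',s')\in v+2\Lambda,\qquad \rho>0,\quad \rho s'=dc'^2-n+2m .
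\end{equation}
Given $w$, we set $a:=(v+w)/2$, $b:=(v-w)/2$ and $t:=c'/\rho-c/r$. A direct computation gives
\begin{equation}\label{eq:ab}
\la a,b\ra=m,\qquad \la a^2\ra=n-m+\tfrac12\la v,w\ra,\qquad \la b^2\ra=n-m-\tfrac12\la v,w\ra,
\end{equation}
\begin{equation}\label{eq:vw}
\la v,w\ra=r\rho\Big(\frac{n-2m}{\rho^2}+\frac n{r^2}-dt^2\Big).
\end{equation}
Note that $\rho s'=d(c'^2-c^2)+rs+2m$. There are three situations in which we can solve \eqref{eq:w}.

(I) \emph{$r$ is odd and $m=1$.} We take $\rho=1$ and any $c'\equiv c\bmod2$. Exactly one of $a,b$ has even rank. For a suitable class of $c'$ modulo $4$, the middle coordinate of that vector is even.

(II) \emph{$r$ is even, $s$ is odd and $m=1$.} Set $F(c'):=dc'^2-n+2$. For $c'\equiv c\bmod 2$ we have $F(c')\equiv r+2\bmod4$. Choose $c_0\equiv c\bmod2$ so that the largest power of $2$ dividing $F(c_0)$ is minimal, and let $\rho$ be this power. Then any $c'\equiv c_0\bmod4\rho$ gives a solution. If $4\mid r$, then $\rho=2$. Otherwise $4\mid\rho$. In both cases the ranks $(r\pm\rho)/2$ of $a$ and $b$ are odd. Since $4\nmid d$ and
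\[
F(2)-F(0)=4d,\qquad F(3)-F(1)=8d,
\]
we have $\rho\leq16$, and $\rho\leq8$ if $c$ is even.

(III) \emph{$v$ is even and $m=2$.} We take $\rho=2$ and any $c'\equiv c\bmod4$. Then $s'$ is even, as required. The vectors $a$ and $b$ are odd. Indeed, if $4\mid r$, their ranks are odd. If $r\equiv2\bmod4$, then
\[
2(s+s')=(r+2)s+d(c'^2-c^2)+4\equiv4\bmod8,
\]
so their last coordinates are odd.

\begin{lem}\label{lem:split}
In situations \textup{(I)} and \textup{(III)}, assume that $n\geq dr^2$. Then $c'$ can be chosen so that $\la a^2\ra,\la b^2\ra\geq0$.
\end{lem}

\begin{proof}
Here $\rho=m$, and $t$ runs through a coset of $2\Z$. Set $g(x):=nx^2-2x$. By \eqref{eq:ab} and \eqref{eq:vw}, the required inequalities are
\[
g(1/m-1/r)\leq dt^2\leq g(1/m+1/r).
\]
We have $1/m-1/r\geq1/4>2/n$. For $x>2/n$, the derivative $(nx-1)/\sqrt{g(x)}$ of $\sqrt{g(x)}$ is at least $\sqrt n$. So the admissible positive real $t$ form a closed interval of length at least $2\sqrt n/(r\sqrt d)\geq2$.
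\end{proof}

For a vector $v$ of non-zero rank with $n(v)>0$, we set
\[
y(v):=\frac{\sqrt{n(v)/d}}{|\rk v|}.
\]

\begin{lem}\label{lem:balanced}
In any of the three situations, fix an admissible class of $c'$ modulo $4\rho$. If $y(v)\geq1000$, then $c'$ can be chosen in this class so that $n(a),n(b)\geq0.49\,n$. In particular, for $x=a,b$,
\begin{equation}\label{eq:y}
y(x)\geq0.7\,\frac{r}{|\rk x|}\,y(v).
\end{equation}
\end{lem}

\begin{proof}
Write $y=y(v)$, so that $n=dr^2y^2$. Let $t_0$ be the positive value of $t$ at which the right hand side of \eqref{eq:vw} vanishes. Then $t_0\leq y(r/\rho+1)$. Since $t$ runs through a coset of $4\Z$, we can arrange that $|t-t_0|\leq2$. Using $\rho\leq16$ and $r\geq3$, we get
\[
\frac{|\la v,w\ra|}{n}\leq\frac{4dr\rho(t_0+1)}{n}
\leq\frac4y\Big(1+\frac\rho r\Big)+\frac{4\rho}{ry^2}<0.026 .
\]
By \eqref{eq:ab}, $\la a^2\ra$ and $\la b^2\ra$ are at least $n-2-0.013\,n\geq0.98\,n$.
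\end{proof}

\subsection{The case of odd vectors}

\begin{prop}\label{prop:odd}
Let $v$ be odd and primitive with $n(v)>0$. Suppose that $d=1$, or that $\rk v\neq0$ and $y(v)\geq34000$. Then $v$ is dominated.
\end{prop}

\begin{proof}
Note that two vectors with pairing one are both odd and primitive.

(i) Let $d=1$. We use induction on $n=n(v)$. By Lemma \ref{lem:reduction} in the Appendix and Lemma \ref{lem:FM}, we may assume that $r=\rk v$ is odd and $1\leq r\leq\sqrt n$. If $r=1$, then $v$ is dominated. If $r\geq3$, then Lemma \ref{lem:split} gives $v=a+b$ with $\la a,b\ra=1$ and $n(a),n(b)\geq0$. If $a$ or $b$ is isotropic, then it has pairing one with $v$, and $v$ is dominated. Otherwise $0<n(a),n(b)<n$, and we conclude by induction and Theorem \ref{thm:ext} (1).

(ii) Let $y(v)\geq34000$. We construct a binary tree of odd primitive vectors with root $v$. We always change signs to make the rank positive. A vector of rank $1$ or $2$ is a leaf. A vector of rank $r\geq3$ is split by (I) or (II) and Lemma \ref{lem:balanced}. In (I) we make the middle coordinate of the summand of even rank even. We check that the process stops and that $y\geq1000$ at every vertex, so that the lemma can be applied.

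At the root, the ranks of the summands are at most $11r/6$. Hence $y$ is multiplied by at least $0.38$, by \eqref{eq:y}.

Any other vertex of even rank comes from (I), so it has $\rho\leq8$. The summands of a vertex other than the root therefore have ranks at most
\[
\frac{r+1}2\quad(r\text{ odd}),\qquad \frac r2+1\quad(r\equiv0\bmod4),\qquad \frac r2+4\quad(r\equiv2\bmod4).
\]
So the rank decreases strictly, except for a possible step from $6$ to $7$, which is followed by ranks $3$ and $4$. Hence the tree is finite.

The above bounds are at most $0.7\,r$ unless $r\in\{4,6,10,14,18\}$, and in these cases they are at most $7r/6$. By \eqref{eq:y}, $y$ can decrease only at these five ranks, where it is multiplied by at least $0.6$. Each of them occurs at most once on a branch below the root. Since $0.38\cdot0.6^5>1/34$, we have $y\geq1000$ throughout.

The leaves of rank one are dominated. The leaves of rank two are dominated by Proposition \ref{prop:two}. Applying Theorem \ref{thm:ext} (1) at each of the other vertices, we see that $v$ is dominated.
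\end{proof}

\subsection{Proof of Theorem \ref{thm:main} (1)}
To pass to the Albanese fiber, we use the following lemma.

\begin{lem}\label{lem:fiber}
Let $n\geq3$ and $l\in\{0,1\}$. Suppose that there is a rational map $X^j\times\PP^e\dashrightarrow M_H(v)$ whose image has codimension at most $l$. Then there is a rational map $X^{j-2}\times\PP^e\dashrightarrow K_H(v)$ whose image has codimension at most $l$.
\end{lem}

\begin{proof}
The composite with the Albanese map factors through a morphism $X^j\to X\times\widehat X$, which is a homomorphism up to translation. Its image has dimension at least $3$, and this dimension is even since $X$ is simple. So the morphism is surjective. The components of its fibers are translates of an abelian variety isogenous to $X^{j-2}$. We restrict the given map to a suitable component of a general fiber, and use that all Albanese fibers are isomorphic.
\end{proof}

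By Lemma \ref{lem:fiber}, it suffices to show that $v$ is dominated. If $r=0$, this is Proposition \ref{prop:zero}. Let $r>0$. Assumption (b) then implies $y(v)>44000$. So if $v$ is odd, Proposition \ref{prop:odd} applies under either assumption.

If $\la u,v\ra=0$ for an isotropic $u\neq0$, we use Lemma \ref{lem:FM} and Proposition \ref{prop:zero}.

Finally let $v$ be even, and let $\la u,v\ra=2$ for an isotropic $u$. Then $u$ is primitive, so by Lemma \ref{lem:FM} we may assume that $v$ has rank two. Under (b) we have $n\geq10d$, and Proposition \ref{prop:two} applies. Under (a), $c$ is odd since $v$ is primitive, so $n\equiv1\bmod4$. Proposition \ref{prop:two} applies unless $n=1$ or $9$. In these two cases $n$ is a square, so $v$ is orthogonal to a non-zero isotropic vector by Lemma \ref{lem:reduction}. This case was treated above.
\qed

\subsection{Proof of Theorem \ref{thm:main} (2)}
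The varieties $M_H(v)$ and $K:=K_H(v)$ are defined over $\overline{\mathbb Q}$. We use two standard facts. First, a rational map over $\mathbb C$ between varieties defined over $\overline{\mathbb Q}$ specializes to a rational map over $\overline{\mathbb Q}$ whose image has the same dimension. Second, rational points on an abelian variety are potentially dense (see \cite{HT}). Hence (2) follows from (1) whenever (1) applies.

So we may assume that $v$ is even and that no isotropic $u\neq0$ satisfies $\la u,v\ra\in\{0,1,2\}$. In particular $r\geq4$.

\emph{Construction of a divisor.}
Under (a), by Lemma \ref{lem:reduction} and Lemma \ref{lem:FM}, an isometry of $\Lambda$ takes $v$ to a vector whose rank lies between $4$ and $\sqrt n$. We split this vector by (III) and Lemma \ref{lem:split}, and carry the summands back. This gives $v=a+b$, where $a,b$ are odd, $\la a,b\ra=2$ and $\la a^2\ra,\la b^2\ra\geq0$. Neither $a$ nor $b$ is isotropic, since it would have pairing $2$ with $v$. As $\la a^2\ra+\la b^2\ra=2n-4\geq28$, we get $\la a^2\ra\la b^2\ra>4$.

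Under (b), we split $v$ by (III) and Lemma \ref{lem:balanced}. The summands have the same properties. Their ranks are at most $3r/4$, so $y(a),y(b)>34000$ by \eqref{eq:y}.

In both cases $a$ and $b$ are primitive, since they are odd with pairing $2$. They are dominated by Proposition \ref{prop:odd}. Recall that the models of $M(v)$ are isomorphic in codimension one. Hence Theorem \ref{thm:ext} (2) and Lemma \ref{lem:fiber} give a rational map
\[
X^{n-2}\times\PP^e\dashrightarrow K
\]
whose image has codimension at most one. We may take it to be defined over $\overline{\mathbb Q}$. Rational points are potentially dense on the closure $D$ of its image. If $D=K$, the claim for $K$ is proved. So we assume that $D$ is a prime divisor.

\emph{Moving the divisor.}
The lattice $\NS(K)\cong v^\perp$ has rank two and contains no non-zero isotropic vector. By Proposition \ref{prop:known} (3), both boundary rays of the movable cone are irrational. For a projective irreducible symplectic manifold of Picard number two, this implies that $\Bir(K)$ is infinite \cite[Thm.~1.3 (2)]{O}. The group $\Bir(K)$ acts on $\NS(K)$ by isometries with finite kernel \cite[Prop.~2.4]{O}. Hence some $g\in\Bir(K)$ acts with infinite order. Such an isometry of a lattice of signature $(1,1)$ has no root of unity as an eigenvalue.

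Since $g$ is an isomorphism in codimension one and $[D]\neq0$, the prime divisors $g^i(D)$, $i\geq0$, have distinct classes. Their union is therefore Zariski dense in $K$.

The group $\Bir(K)$ is countable. So $g$ has only countably many conjugates under $\operatorname{Aut}(\mathbb C/\overline{\mathbb Q})$, and it is defined over $\overline{\mathbb Q}$. Choose a number field $k$ over which $K$, $D$ and $g$ are defined and for which $D(k)$ is dense in $D$. Then $k$-points are dense in every $g^i(D)$, and hence in $K$.

Finally, the action map $K\times X\times\widehat X\to M_H(v)$ is surjective and defined over $\overline{\mathbb Q}$. So rational points are also potentially dense on $M_H(v)$.
\qed

\section{Appendix}

\subsection{Double points}
The following lemma is proved by Terracini's classical method.

\begin{lem}\label{lem:double}
Let $N$ be a line bundle of class $\delta H$ with $\delta>0$, and set $\chi:=d\delta^2$. A union of general double points and general reduced points, of total length at most $\chi$, imposes independent conditions on $H^0(N)$.
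\end{lem}

\begin{proof}
A general reduced point imposes one condition on any non-zero space of sections. So it suffices to treat $k$ double points with $3k\leq\chi$.

Suppose that their conditions are dependent. Consider the data $(z_1,\dots,z_k,C)$, where $C\in|N|$ is singular at all $z_i$. Over a dense open $\mathfrak S_k$-invariant subset of $X^k$, they form a projective bundle $I$ with fibers of dimension at least $\chi-3k$. Thus $I$ is irreducible and
\begin{equation}\label{eq:I}
\dim I\geq\chi-k .
\end{equation}

Let $f$ be an equation of $C$. Differentiating $f(z_i)=0$ along $I$ and using $df(z_i)=0$, we see that every first order variation of $f$ vanishes at all $z_i$. Hence the image of $I$ in $|N|$ has dimension at most $\chi-1-k$. So the fibers of $I\to|N|$ have positive dimension, and at a general point of $I$ some $z_i$ lies on a multiple component of $C$. By symmetry all $z_i$ do. Thus $C=2\Gamma+C'$, where $\Gamma$ has class $lH$ with $0<l\leq\delta/2$ and contains all $z_i$, and $C'\geq0$.

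Assume that $\delta>2l$. The curves of class $lH$ form a family of dimension $dl^2+1$. Since the $z_i$ are general, $k\leq dl^2+1$. Counting the choices of $\Gamma$, $C'$ and the $z_i$, we get
\[
\dim I\leq(dl^2+1)+(d(\delta-2l)^2-1)+k .
\]
With \eqref{eq:I} this gives $2k\geq d(4l\delta-5l^2)\geq d(3l^2+4l)>2(dl^2+1)$, a contradiction.

Assume that $\delta=2l$. Then $\cO_X(\Gamma)$ is one of the finitely many square roots of $N$. Hence $k\leq dl^2-1$ and $\dim I\leq dl^2-1+k$. With \eqref{eq:I} this gives $2k\geq3dl^2+1$, again a contradiction.
\end{proof}

\subsection{Binary quadratic forms}

\begin{lem}\label{lem:reduction}
Let $d=1$, and let $v\in\Lambda$ with $n=n(v)>0$. There is a primitive isotropic vector $u$ with $|\la u,v\ra|\leq\sqrt n$. If $v$ is odd, there is such a $u$ for which $\la u,v\ra$ is odd. If $n$ is a square, there is one with $\la u,v\ra=0$.
\end{lem}

\begin{proof}
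For coprime integers $x,z$, the vector $u=(x^2,xz,z^2)$ is primitive and isotropic. The pairing $Q(x,z):=\la u,v\ra$ is a binary quadratic form of discriminant $4n$. It represents zero if $n$ is a square.

Let $p$ be a value of $Q$ at a coprime pair with $|p|$ minimal. After a change of basis and of sign,
\[
Q=px^2+2txz+qz^2,\qquad t^2-pq=n,\qquad p\geq0 .
\]
If $p>0$, we may assume that $|t|\leq p/2$. Since $|q|\geq p$ and $n>0$, we get $q<0$ and $p^2\leq n$. This proves the first claim.

Let $v$ be odd, so that $Q$ takes an odd value. If $p$ is odd, we are done. Otherwise $q$ is odd, and all values $Q(x,1)$ are odd. If $p=0$, then $|t|=\sqrt n$, and $|2tx+q|\leq\sqrt n$ for some $x$.

Let $p>0$. Then $p\,Q(x,1)=(px+t)^2-n$. Choose $x$ so that $t_1:=px+t$ satisfies $t_1\leq\sqrt n<t_1+p$. Then $t_1>0$, and
\[
Q(x,1)\leq0<Q(x+1,1),\qquad Q(x+1,1)-Q(x,1)=2t_1+p .
\]
If $2t_1+p\leq2\sqrt n$, one of these two values has absolute value at most $\sqrt n$. Otherwise $\sqrt n-t_1<p/2$, and
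$|Q(x,1)|=(\sqrt n-t_1)(\sqrt n+t_1)/p<\sqrt n$.
\end{proof}

\begin{thebibliography}{MYY2}

\bibitem[AV]{AV} E. Amerik, C. Voisin, \emph{Potential density of rational points on the variety of lines of a cubic fourfold}, Duke Math. J. 145 (2008).

\bibitem[BT]{BT} F. Bogomolov, Y. Tschinkel, \emph{Density of rational points on elliptic K3 surfaces}, Asian J. Math. 4 (2000).

\bibitem[Br]{Br} T. Bridgeland, \emph{Stability conditions on K3 surfaces}, Duke Math. J. 141 (2008).

\bibitem[C]{C} H. Chen, \emph{The Voisin map via families of extensions}, arXiv:1806.05771.

\bibitem[G]{G} T. Gong, \emph{On potential density of rational points on hyperk\"ahler varieties}, arXiv:2611.00311.

\bibitem[HT]{HT} B. Hassett, Y. Tschinkel, \emph{Abelian fibrations and rational points on symmetric products}, Internat. J. Math. 11 (2000).

\bibitem[HL]{HL} D. Huybrechts, M. Lehn, \emph{The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge University Press, 2010.

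\bibitem[LLPZ]{LLPZ} C. Li, Y. Lin, L. Pertusi, X. Zhao, \emph{Higher dimensional moduli spaces on Kuznetsov components of Fano threefolds}, arXiv:2406.09124.

\bibitem[MYY1]{MYY1} H. Minamide, S. Yanagida, K. Yoshioka, \emph{Fourier--Mukai transforms and the wall-crossing behavior for Bridgeland's stability conditions}, arXiv:1106.5217.

\bibitem[MYY2]{MYY2} H. Minamide, S. Yanagida, K. Yoshioka, \emph{Some moduli spaces of Bridgeland's stability conditions}, arXiv:1111.6187.

\bibitem[Mu]{Mu} S. Mukai, \emph{Symplectic structure of the moduli space of sheaves on an abelian or K3 surface}, Invent. Math. 77 (1984).

\bibitem[O]{O} K. Oguiso, \emph{Automorphism groups of Calabi--Yau manifolds of Picard number two}, arXiv:1206.1649.

\bibitem[P4]{P4} \emph{Potential density for hyper-K\"ahler fourfolds}, arXiv:2612.42794.

\bibitem[PH]{PH} \emph{Potential Hilbert property for generalized Kummer varieties}, arXiv:2612.39125.

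\bibitem[V]{V} C. Voisin, \emph{Remarks and questions on coisotropic subvarieties and $0$-cycles of hyper-K\"ahler varieties}, in: K3 surfaces and their moduli, Progr. Math. 315, 2016.

\bibitem[YY]{YY} S. Yanagida, K. Yoshioka, \emph{Semi-homogeneous sheaves, Fourier--Mukai transforms and moduli of stable sheaves on abelian surfaces}, arXiv:0906.4603.

\bibitem[Y1]{Y1} K. Yoshioka, \emph{Moduli spaces of stable sheaves on abelian surfaces}, Math. Ann. 321 (2001).

\bibitem[Y2]{Y2} K. Yoshioka, \emph{Fourier--Mukai transform on abelian surfaces}, Math. Ann. 345 (2009), arXiv:math/0605190.

\bibitem[Y3]{Y3} K. Yoshioka, \emph{Bridgeland's stability and the positive cone of the moduli spaces of stable objects on an abelian surface}, arXiv:1206.4838.

\end{thebibliography}

\end{document}
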